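\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PR{\mathbb{PR}}
\def\rma{\mathbb R_{\max}}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\G{\mathcal G}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\cX{\mathcal X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\title{Sharp genericity of the memory loss property\\ for products of random max-plus matrices}
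\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence of random max-plus matrices has the memory loss property if some product has rank one with positive probability. Merlet proved that this is generic for i.i.d.\ matrices when the support contains primitive matrices.

We replace primitivity by the necessary condition that the zero patterns have the property, and we find the size of the exceptional set. The $t$-tuples which satisfy this condition and whose products all have rank at least $r\ge2$ form a set of codimension exactly $(r-1)(t-1)$.

Under the same condition, an i.i.d.\ law without memory loss is supported by two explicit hyperplanes or by a set of codimension two. Genericity also holds for every non-deterministic irreducible finite Markov chain and, in terms of conditional laws, for every stationary ergodic sequence.
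\end{abstract}

\section{Introduction}
We study the random vectors $X_n\in\R^k$ produced by the recursion
\begin{equation}\label{rec}
(X_{n+1})_i=\max_j\left(A_{ij}(n)+(X_n)_j\right),
\end{equation}
where the matrices $A(n)$ form a stationary sequence. This sequence has the memory loss property (MLP) when, with positive probability, finitely many steps make the differences $(X_n)_i-(X_n)_j$ independent of $X_0$. Much of the stability theory of~(\ref{rec}) assumes it.

G.~Merlet~\cite{MLP} showed that the MLP is generic for i.i.d.\ matrices, provided some of them are primitive: the exceptions lie in finitely many hyperplanes. We remove the primitivity assumption, keeping only a condition on the positions of the infinite entries which is plainly necessary. We prove that the exceptions among $t$-tuples have codimension $t-1$, and that this is optimal. The same question is settled for every value of the rank, and genericity is extended to dependent matrices.

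Section~\ref{secmod} gives a motivating system and the notation. Section~\ref{secmlp} recalls earlier work, states the theorems and reduces them to two lemmas. One of them is probabilistic and is proved in section~\ref{secstat}. The other is combinatorial and is proved in section~\ref{secmain}.

\section{Modeling}\label{secmod}
\subsection{Practical situations}
Equation~(\ref{rec}) describes event graphs, cyclic queueing networks and task graphs with random precedences (F.~Baccelli et al.~\cite{BCOQ}, J.~Mairesse~\cite{Mairesse}). A matrix is called primitive if one of its powers has only finite entries. When the precedences vary with time, it is common that no single matrix is primitive.

\begin{example}\label{exproc}
Consider $k\ge2$ processors, and let $(X_n)_i$ be the time at which processor $i$ ends its $n^{\rm th}$ task. At each step one ordered pair $(i,j)$ is drawn, and $i$ has to wait for a message from $j$ before it goes on. Then $A(n)$ has a finite diagonal and exactly one other finite entry, so it is never primitive and the theorems of~\cite{MLP} do not apply. Those below apply to i.i.d.\ steps as soon as the possible pairs form a strongly connected graph.
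\end{example}

\subsection{Max-plus algebra}
Let $\rma=\R\cup\{-\infty\}$, with the order topology, and $[1,k]=\{1,\dots,k\}$. For matrices over $\rma$ we write $A\oplus B$ for the entrywise maximum and $(AB)_{ij}=\max_l(A_{il}+B_{lj})$ for the product. The matrix $A+\lambda$ is obtained by adding the real $\lambda$ to each entry. A matrix or vector is \emph{null} if all its entries are $-\infty$. A \emph{cone} is a set stable under $\oplus$ and under addition of real constants. We denote by $\M_k$ the monoid of $k\times k$ matrices without null row, and by $E$ its identity. Linear forms, subspaces and dimensions are meant in the usual sense.

\begin{definition}
Consider a list $(y,W_1,\dots,W_n,x)$ made of a row vector, $n\ge0$ matrices and a column vector. A \emph{path} is a sequence $(i_0,\dots,i_n)$ in $[1,k]$, and its weight is $y_{i_0}+\sum_p(W_p)_{i_{p-1}i_p}+x_{i_n}$. It is \emph{optimal} if this weight equals $yW_1\cdots W_nx$. Two paths are \emph{disjoint} if they differ at every position. The list is \emph{$r$-tied} if its product is $-\infty$ or if it has $r$ pairwise disjoint optimal paths.
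\end{definition}

\begin{lemma}\label{tied}\
\begin{enumerate}[i)]
\item The $r$-tied lists of a given length form a closed set.
\item If all terms but one are fixed, the values of the remaining term that make the list $r$-tied form a closed cone.
\item A list remains $r$-tied if one inserts $E$, or multiplies one of its matrices with a neighboring term.
\end{enumerate}
\end{lemma}
\begin{proof}
For i), if the limit product is finite, pass to a subsequence along which the $r$ paths do not change. For ii), the product obtained with $M\oplus M'$ equals one of those obtained with $M$ and $M'$, and the optimal paths for that one remain optimal. For iii), repeat or delete one position in each path.
\end{proof}

\section{Memory loss property}\label{secmlp}
\subsection{Definition}
The \emph{rank} $\rk(A)$ is the tropical rank: the largest size of a square submatrix in which a unique permutation has maximal weight, this weight being finite. A non-null matrix has rank~1 exactly when it is the product of a column by a row (see~\cite{GIMM}). The \emph{pattern} of a matrix is obtained by replacing its finite entries by $0$.

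We call $A\in\M_k$ \emph{bounded} if each of its columns is finite or null, that is, if its pattern has rank~1. A product in $\M_k$ with a bounded factor is bounded.

Let $\A=(A(n))_{n\in\Z}$ be a stationary sequence in $\M_k$; a one-sided stationary sequence can always be extended to $\Z$. For $m<n$ we set $\Phi(n,m)=A(n-1)\cdots A(m)$.

\begin{definition}
The rank $\rk(\A)$ is the least $r$ such that some $\Phi(n,0)$ has rank $r$ with positive probability. The sequence has the \emph{MLP} if $\rk(\A)=1$. It has the \emph{structural MLP} if some $\Phi(n,0)$ is bounded with positive probability.
\end{definition}

The structural MLP depends only on the patterns, and it is necessary for the MLP. For i.i.d.\ matrices with law $\mu$, it holds whenever the support $S_\mu\subset\M_k$ contains a primitive matrix. It also holds in example~\ref{exproc}.

The MLP yields coupling with a unique stationary regime (J.~Mairesse~\cite{Mairesse}), analyticity of the Lyapunov exponent (S.~Gaubert and D.~Hong~\cite{GH}) and a central limit theorem (G.~Merlet~\cite{CLT}). The genericity result that we improve is the following.

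\begin{theorem}[Merlet~\cite{MLP}]\label{old}
For $(A,B)\in\M_k^2$ with $A$ primitive and outside a finite union of hyperplanes, some product of $A$ and $B$ has rank~1. An i.i.d.\ sequence with law $\mu$ has the MLP unless the primitive matrices of $S_\mu$ lie in finitely many affine hyperplanes.
\end{theorem}

Later work deals with higher ranks. G.~Merlet~\cite{Semi} studied semigroups containing a bounded matrix through idempotents of minimal rank. P.~Guillon, Z.~Izhakian, J.~Mairesse and G.~Merlet~\cite{GIMM} defined the ultimate rank of a semigroup as the least rank in its projective closure. They characterized ultimate rank $k$ by means of a common eigenvector, which essentially covers the extreme case $r=k$ of theorems~\ref{thcodim} and~\ref{thsupp}. At the other end, L.~Daviaud, P.~Guillon and G.~Merlet~\cite{DGM} proved that it is undecidable whether the ultimate rank is~1. We know of no earlier genericity theorem without a primitive matrix, nor of a determination of the codimension for $r<k$.

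\subsection{Statements of the results}
A \emph{cell} of $\M_k^t$ is the set of tuples with given patterns. It is a real vector space, whose coordinates are the finite entries. A subset of $\M_k^t$ has \emph{codimension at least $q$} if, in each cell, it is covered by finitely many affine subspaces of codimension $q$. For $q=1$ this is the notion of genericity of~\cite{MLP}. From now on, $2\le r\le k$.

\begin{theorem}\label{thcodim}
For every $t\ge2$ there is a set $\cX(k,r,t)\subset\M_k^t$, which in each cell is a finite union of rational linear subspaces of codimension
$$(r-1)(t-1),$$
with the following property. If an i.i.d.\ sequence $\A$ with law $\mu$ has the structural MLP and $\rk(\A)\ge r$, then $S_\mu^t\subset\cX(k,r,t)$.

No set of larger codimension has this property, even for laws carried by $t$ matrices with finite entries.
\end{theorem}

In particular, outside a set of codimension $t-1$, \emph{matrices $A_1,\dots,A_t$ have a product of rank~1 if and only if their patterns have one}. Independence can be relaxed as follows.

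\begin{theorem}\label{thmarkov}
Let $(Z_n)$ be a stationary irreducible Markov chain on $[1,t]$ in which some state has $q$ predecessors. The tuples $(A_1,\dots,A_t)\in\M_k^t$ for which $(A_{Z_n})$ has the structural MLP and rank at least $r$ form a set of codimension at least $(r-1)(q-1)$.
\end{theorem}

One can take $q\ge2$ unless the chain is a deterministic cycle. For general i.i.d.\ laws, we identify all the obstructions of the least possible codimension.

\begin{theorem}\label{thsupp}
Let $\A$ be i.i.d.\ with law $\mu$, with the structural MLP and $\rk(\A)\ge r$. Then at least one of the following holds.
\begin{enumerate}[i)]
\item $S_\mu$ has codimension at least $r$.
\item There are a set $I$ of $r$ indices and $x\in\R^I$ such that, for each $W\in S_\mu$ and some permutation $\pi$ of $I$ depending on $W$, the number $W_{i\pi(i)}+x_{\pi(i)}-x_i$ is finite and independent of $i\in I$.
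\end{enumerate}
\end{theorem}

Thus, if the structural MLP holds and the MLP fails, the support has codimension at least $2$ or lies in the union of \emph{two} hyperplanes $\{W_{ii}=W_{jj}\}$ and $\{W_{ij}-W_{ji}=c\}$, with $i\ne j$. The last theorem assumes no form of independence.

\begin{theorem}\label{thstat}
Let $\A$ be stationary and ergodic, with the structural MLP and $\rk(\A)\ge r$. Almost surely, the conditional law of $A(0)$ given $(A(n))_{n\ne0}$ is carried by a set of codimension at least $r-1$. For $r=2$, this set is a union of at most $k^2(k-1)^2/2$ hyperplanes $\{W_{ij}-W_{i'j'}=c\}$ with $i\ne i'$ and $j\ne j'$.
\end{theorem}

Its proof also shows that independent noise on the task durations leaves no exceptional case, even if the noise takes only two values.

\begin{corollary}\label{cornoise}
Let $(C(n))$ be a stationary ergodic sequence in $\M_k$. Let $(\gamma(n))$ be an i.i.d.\ sequence in $\R^k$, independent of $(C(n))$, such that $\gamma(0)$ has independent non-constant coordinates. The matrices $A_{ij}(n)=\gamma_i(n)+C_{ij}(n)$ have the MLP if and only if they have the structural MLP.
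\end{corollary}

\begin{example}[Optimality]\label{exsharp}
Let $\cD$ be the set of $W\in\R^{k\times k}$ such that $W_{1\pi(1)}=\dots=W_{r\pi(r)}$ for some permutation $\pi$ of $[1,r]$, all other entries being strictly smaller. It is a semigroup of matrices of rank at least $r$. So is $\cD^x=\{(W_{ij}+x_i-x_j)_{i,j}:W\in\cD\}$, for $x\in\R^k$. A law carried by $\cD$ and charging each of its open subsets shows that all $r!$ permutations are needed in theorem~\ref{thsupp}, and that $r-1$ is optimal in theorem~\ref{thstat}.

Now let $\pi$ be an $r$-cycle. The tuples of finite matrices such that
$$(A_a)_{i\pi(i)}=\alpha_i+\lambda_a\qquad(i\in[1,r],\ a\in[1,t])$$
for some $\alpha$ and $\lambda$ form a subspace of codimension $rt-(r+t-1)=(r-1)(t-1)$. We may assume $\sum\alpha_i=0$, and then $\alpha_i=x_i-x_{\pi(i)}$ for some $x$. If the other entries are small enough, all $A_a$ lie in $\cD^x$. Hence a non-empty open part of this subspace is exceptional, which proves the last assertion of theorem~\ref{thcodim}.
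\end{example}

\begin{example}[Dependent sequences]
Let $k=r=2$. Theorem~\ref{thmarkov} does not extend to all non-periodic ergodic sequences of letters. If in $A_1$ and in $A_2$ both diagonal entries are smaller than both other entries, then $A_1^2,A_2^2\in\cD$. Draw letters independently and use each twice in a row, starting at a uniform random parity. The MLP then fails for an open set of pairs.

In theorem~\ref{thstat} it is not enough to condition on the past. Take i.i.d.\ matrices $C(n)\in\cD$ with $C_{12}=C_{21}$ and such that $(C_{11},C_{12},C_{22})$ has a density, and an independent i.i.d.\ Gaussian sequence $(u_n)$. Let $A(n)=\diag(u_{n+1},0)\,C(n)\diag(-u_n,0)$, with max-plus diagonal matrices. This sequence does not have the MLP, although $A(0)$ has a density on $\R^{2\times2}$ given the past.
\end{example}

\subsection{Outlines of the proof}
The first lemma turns large rank into ties between optimal paths. What matters is that one end of the list depends only on the past, and the other only on the future.

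\begin{lemma}\label{lemties}
Let $\A$ be stationary and ergodic, with the structural MLP and $\rk(\A)\ge r$. There are measurable functions $f,g$ such that
$$\xi_n=f(A(n-1),A(n-2),\dots),\qquad \eta_n=g(A(n),A(n+1),\dots)$$
are a finite column vector and a non-null row vector, and almost surely the list $(\eta_n,A(n-1),\dots,A(0),\xi_0)$ is $r$-tied for every $n\ge0$.
\end{lemma}

A set $S\subset\M_k$ will be called $r$-tied if there are a non-null row $\eta$ and a finite column $\xi$ such that $(\eta,W_1,\dots,W_n,\xi)$ is $r$-tied for all $n\ge0$ and $W_1,\dots,W_n\in S$. These lists have finite products.

The main lemma counts the linear relations that this forces. A \emph{row translation} of $A_a$ is a vector of the cell whose coordinates are $\gamma_i$ on row $i$ of $A_a$, for some $\gamma\in\R^k$, and $0$ on the other matrices. A linear form on a cell is \emph{short} if its coefficients are rational, with numerators and denominators bounded in terms of $k$ and $t$ only.

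\begin{lemma}\label{lemmain}
If $\{A_1,\dots,A_t\}$ is $r$-tied, there are families $F_1,\dots,F_t$ of short forms vanishing at $(A_1,\dots,A_t)$ such that:
\begin{enumerate}[i)]
\item the forms of $F_a$ involve only $A_1,\dots,A_a$, and their restrictions to the row translations of $A_a$ are linearly independent;
\item $|F_1|+\dots+|F_t|\ge(r-1)(t-1)$.
\end{enumerate}
\end{lemma}
By the triangular structure in i), all these forms together are linearly independent.

\begin{proof}[Proof of theorem~\ref{thcodim}]
In lemma~\ref{lemties}, the variables $\eta_n$, $(A(n-1),\dots,A(0))$ and $\xi_0$ are independent, and the law of $(\eta_n,\xi_0)$ does not depend on $n$. By Fubini's theorem, one deterministic pair $(\eta,\xi)$ makes $(\eta,W_1,\dots,W_n,\xi)$ $r$-tied for every $n$ and $\mu^{\otimes n}$-almost every $(W_1,\dots,W_n)$. By lemma~\ref{tied}~i), the set $S_\mu$ is $r$-tied.

Lemma~\ref{lemmain} now applies to every element of $S_\mu^t$. Keep $(r-1)(t-1)$ of the forms it gives. There are finitely many possible systems of forms, and we let $\cX(k,r,t)$ be the union of their kernels. Optimality was shown in example~\ref{exsharp}.
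\end{proof}

\begin{proof}[Proof of theorem~\ref{thmarkov}]
Let $b_1,\dots,b_q$ be predecessors of a state $z$, listed by non-decreasing distance from $z$ in the transition graph. Let $w_a=(z,\dots,b_a)$ be a shortest path from $z$ to $b_a$, reduced to one letter if $b_a=z$, and let $W_a=A_{b_a}\cdots A_z$ be the corresponding product. The letter $b_a$ occurs once in $w_a$, and does not occur in $w_1,\dots,w_{a-1}$.

Any concatenation of the $w_a$, followed by $z$, is a value of $(Z_0,\dots,Z_n)$ with positive probability. By the Markov property, the law of $(\eta_n,\xi_0)$ given this value does not depend on the concatenation. There are countably many concatenations, so $\{W_1,\dots,W_q\}$ is $r$-tied, by lemmas~\ref{lemties} and~\ref{tied}~iii).

Apply lemma~\ref{lemmain} to $(W_1,\dots,W_q)$. In the resulting forms, replace each entry of $W_a$ by the sum of entries of the $A_b$ along one path which realizes it. We get short forms vanishing at $(A_1,\dots,A_t)$. Under this substitution, a row translation of $A_{b_a}$ becomes the same row translation of $W_a$ and does not affect $W_1,\dots,W_{a-1}$. The system thus remains triangular, and the forms remain independent.
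\end{proof}

\begin{proof}[Proof of theorem~\ref{thsupp}]
We have seen that $S_\mu$ is $r$-tied, say by $(\eta,\xi)$. The lists $(\eta,B,\xi)$ show that $S_\mu$ is covered by finitely many affine subspaces $L$ of cells. Each is defined by prescribing the differences between $r$ finite entries, at positions $e_u=(i_u,j_u)$ in distinct rows and distinct columns.

Assume that i) fails. For one such $L$, the set $\Lambda=S_\mu\cap L$ is not covered by finitely many affine hyperplanes of $L$. Choosing one matrix after the other, we see that $\Lambda^2$ is not covered by finitely many affine hyperplanes of $L^2$.

Fix $W\in S_\mu\cup\{E\}$ and consider the lists $(\eta,B,W,B',\xi)$ with $(B,B')\in L^2$. For two disjoint paths of finite weight, the difference of the weights is an affine function of $(B,B')$. It is non-constant unless both paths use positions among the $e_u$, in $B$ and in $B'$. Choose $(B,B')\in\Lambda^2$ at which no non-constant difference vanishes. Then the $r$ disjoint optimal paths use exactly $e_1,\dots,e_r$ in $B$ and in $B'$.

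The numbers $y_{j_u}=\eta_{i_u}+B_{e_u}-B_{e_1}$ and $x_{i_u}=B'_{e_u}-B'_{e_1}+\xi_{j_u}$ do not depend on $B,B'\in L$. Taking $W=E$, we find that $\{i_1,\dots,i_r\}$ and $\{j_1,\dots,j_r\}$ are the same set $I$, and that $x+y$ is constant on $I$. Taking $W\in S_\mu$, we find a permutation $\pi$ of $I$ such that $y_i+W_{i\pi(i)}+x_{\pi(i)}$ is finite and independent of $i$. This is ii).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thstat} and corollary~\ref{cornoise}]
By lemma~\ref{lemties}, the finite maximum of $(\eta_1)_i+A_{ij}(0)+(\xi_0)_j$ is almost surely attained at $r$ positions in distinct rows and distinct columns. Since $\eta_1$ and $\xi_0$ are functions of $(A(n))_{n\ne0}$, the theorem follows.

The sequence of the corollary is ergodic. Suppose it has the structural MLP but not the MLP. Then $\max_i(\gamma_i(0)+z_i)$ is almost surely attained twice, where $z_i=(\eta_1)_i+(C(0)\xi_0)_i$. The vector $z$ is independent of $\gamma(0)$, so we may fix it. Among the indices with $z_i$ finite, choose $i$ such that $\gamma_i(0)+z_i$ has the largest essential infimum. As this variable is not constant, it exceeds with positive probability some real $\theta$ greater than that infimum. Each other $\gamma_j(0)+z_j$ is less than $\theta$ with positive probability. By independence, the maximum is attained only once with positive probability, a contradiction.
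\end{proof}

\section{Stationary products}\label{secstat}
\subsection{General theory}
Let $\PR^J$ be the quotient of $\R^J$ by the constants, with the distance
$$d(x,x')=\max_i(x_i-x'_i)-\min_i(x_i-x'_i).$$
A map which preserves the order and commutes with the addition of constants is non-expansive for $d$. We call a subset of $\PR^J$ \emph{convex} if it is non-empty and compact and its preimage in $\R^J$ is a cone. Closed balls are convex. Compact sets are compared by the Hausdorff distance. We shall use the fact that a non-expansive map of a compact metric space onto itself is an isometry~\cite[Theorem~1.6.15]{BBI}.

The next proposition adapts the center of M.~Brodskii and D.~Milman~\cite{BM}.

\begin{proposition}\label{center}
There is a Borel choice of a point $c(K)$ in each convex set $K$, such that every isometry from a convex set $K\subset\PR^J$ onto a convex set $K'\subset\PR^{J'}$ maps $c(K)$ to $c(K')$.
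\end{proposition}
\begin{proof}
Let $\rad K=\min_{x\in K}\max_{z\in K}d(x,z)$, and let $\Gamma(K)$ be the set of minimizers. It is an intersection of $K$ with balls, so it is convex, and $\diam\Gamma(K)\le\rad K$.

Put $\Delta_{ij}=\max_{z\in K}(z_i-z_j)$. We have $\Delta_{ij}\le\Delta_{il}+\Delta_{lj}$, $\Delta_{jj}=0$ and $\Delta_{lj}+\Delta_{jl}\le\diam K$. Let $x_i=|J|^{-1}\sum_l\Delta_{il}$. For $z\in K$,
$$z_i-z_j-x_i+x_j\le\frac1{|J|}\sum_l(\Delta_{ij}-\Delta_{il}+\Delta_{jl})\le\Big(1-\frac1{|J|}\Big)\diam K.$$
The map which sends a vector to the largest vector below it in the preimage of $K$ is a non-expansive retraction onto $K$. Applying it to $x$ gives $\rad K\le(1-1/|J|)\diam K$.

Hence the iterates $\Gamma^n(K)$ decrease to a single point $c(K)$. This definition uses only the metric of $K$. Finally $\rad$ is continuous, so $\Gamma$ is upper semicontinuous, and $\Gamma$ and $c$ are Borel.
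\end{proof}

Let $M$ be bounded, with set of finite columns $J$. We denote by $\im M\subset\PR^k$ and $\row M\subset\PR^J$ the sets of classes of the vectors $Mx$ and $yM$, for finite $x$ and $y$. Allowing entries $-\infty$ in $x$ and $y$ gives no other non-null vector. These sets are convex, and depend continuously on $M$ within a cell. The following duality is known (G.~Cohen, S.~Gaubert and J.-P.~Quadrat~\cite{CGQ}, C.~Hollings and M.~Kambites~\cite{HK}); we include its short proof.

\begin{proposition}\label{dual}
The map $x\mapsto(-x)^TM$ is an isometry from $\im M$ onto $\row M$.
\end{proposition}
\begin{proof}
Delete the null columns, and set $\phi(x)=(-x)^TM$ and $\psi(y)=M(-y)^T$. Both maps are non-expansive. Since $\phi(x)_j\ge M_{ij}-x_i$, we have $\psi(\phi(x))\le x$. If $x=Mz$, then $-\phi(x)^T\ge z$, so $\psi(\phi(x))\ge x$. Thus $\psi\circ\phi$ is the identity on $\im M$. By symmetry, $\phi\circ\psi$ is the identity on $\row M$.
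\end{proof}

\subsection{Limit images}
We now prove lemma~\ref{lemties}. The vector $\xi_n$ is a stationary analogue of the orbit of~\cite{Semi} which an idempotent of minimal rank maps to one point. The normalization in step~3 is that of the reduced matrices of~\cite{MLP}.

\begin{proof}[Proof of lemma~\ref{lemties}]
\emph{Step 1: the vectors.} By ergodicity, almost surely, for each $n$ the matrices $\Phi(n,n-m)$ and $\Phi(n+m,n)$ are bounded for large $m$. The set $J_n$ of finite columns of the latter then does not depend on $m$. The decreasing intersections, over large $m$,
$$K_n=\bigcap_m\im\Phi(n,n-m),\qquad K_n^*=\bigcap_m\row\Phi(n+m,n)$$
are convex. They are Hausdorff limits, hence measurable functions of $(A(m))_{m<n}$ and of $(A(m))_{m\ge n}$ respectively. By compactness, $A(n)K_n=K_{n+1}$. Let $\xi_n$ and $\eta_n$ be the representatives of $c(K_n)$ and $c(K_n^*)$ with maximum $0$, where $\eta_n$ is extended by $-\infty$ outside $J_n$.

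\emph{Step 2: recurrence.} In this step, give $\M_k$ the topology of the disjoint union of its cells. By the Poincar\'e recurrence theorem, there is almost surely a sequence $n_j\to\infty$ such that
$$A(n_j+m)\to A(m)\ \text{ for all }m\in\Z,\qquad K_{n_j}\to K_0,\qquad \xi_{n_j}\to\xi_0.$$
Fix $n\ge0$ and a large $m$. For large $j$, the rows of $\Phi(n_j,n)$ lie in $\row\Phi(n+m,n)$, and
\begin{equation}\label{squeeze}
K_{n_j}\subset\im\Phi(n_j,n)\subset\im\Phi(n_j,n_j-m)\longrightarrow\im\Phi(0,-m).
\end{equation}
So the differences between finite entries of $\Phi(n_j,n)$ stay bounded. Along a subsequence and up to additive constants, $\Phi(n_j,n)$ converges to a bounded matrix $M_n$. We have $\row M_n=K_n^*$ by definition, and $\im M_n=K_0$ by~(\ref{squeeze}), since $m$ is arbitrary. Propositions~\ref{center} and~\ref{dual} give, in $\PR^{J_n}$,
\begin{equation}\label{eta}
\eta_n=(-\xi_0)^TM_n=\lim_j\,(-\xi_{n_j})^T\Phi(n_j,n).
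\end{equation}

Moreover $\Phi(n_j,0)K_0=K_{n_j}$, so $M_0$ maps $K_0$ onto itself and is an isometry of $K_0$. For $x,x'\in K_0$,
$$d(x,x')=d(M_0x,M_0x')\le d(A(0)x,A(0)x')\le d(x,x').$$
Thus $A(0)$ is an isometry from $K_0$ onto $K_1$, and maps center to center. By stationarity, almost surely $A(n)\xi_n=\xi_{n+1}+\lambda_n$ for all $n$, with real $\lambda_n$.

\emph{Step 3: paths of weight zero.} The matrices
$$\bar A_{ij}(n)=A_{ij}(n)+(\xi_n)_j-(\xi_{n+1})_i-\lambda_n$$
form a stationary sequence, and each of their rows has maximum $0$. The same is true of the rows of their products $\bar\Phi(n,m)$, which have the same ranks as the $\Phi(n,m)$. In this step a path $(i_m)$ is indexed by time, and has weight $\sum_m\bar A_{i_{m+1}i_m}(m)\le0$.

Choose $m_0$ such that $\bar\Phi(m_0,0)$ is bounded, and let $-b$ be its least finite entry. For $N>m_0$, all finite entries of $\bar\Phi(N,0)$ are at least $-b$. Take an $r\times r$ submatrix of $\bar\Phi(N,0)$ with a unique optimal permutation of finite weight. For each of the $r$ entries of this permutation, take a path that realizes it. These paths are disjoint: if two of them met, exchanging their ends would give another permutation of at least the same weight. By compactness, there are $r$ disjoint infinite paths $(i_m)_{m\ge0}$, each of weight at least $-b$.

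Let $G_n\le0$ be the largest total weight of $r$ disjoint paths indexed by $m\ge n$. It is attained by compactness, and it is measurable as the decreasing limit of the maxima over finite horizons. The tails of the paths just found show that $G_n\to0$ almost surely. Since $(G_n)$ is stationary, $G_0=0$ almost surely. So there are $r$ disjoint infinite paths from time $0$ whose arcs all have weight $0$.

\emph{Step 4: optimality.} By~(\ref{eta}), up to a constant independent of $l$,
$$(\eta_n)_l+(\xi_n)_l=\lim_j\max_i\bar\Phi(n_j,n)_{il}.$$
The right-hand side is non-positive, and vanishes if one of our $r$ paths is at $l$ at time $n$. In the list $(\eta_n,A(n-1),\dots,A(0),\xi_0)$, the weight of $(i_n,\dots,i_0)$ is
$$(\eta_n)_{i_n}+(\xi_n)_{i_n}+\sum_{m=0}^{n-1}\bar A_{i_{m+1}i_m}(m)+\sum_{m=0}^{n-1}\lambda_m .$$
Our $r$ paths maximize both $(\eta_n)_{i_n}+(\xi_n)_{i_n}$ and the first sum, so they are optimal.
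\end{proof}

\section{Proof of the main lemma}\label{secmain}
The proof of theorem~\ref{old} places $B$ between high powers of the primitive matrix $A$. We iterate this idea, adding the generators one at a time. There are two new difficulties. The rows of a reducible matrix grow at different rates, and we record this by levels. The critical graph may have several components, and we show that each extra component gives one relation at the current step and costs at most one at the next.

\subsection{Layered matrices}
We first recall some spectral theory~\cite[Chapter~3]{BCOQ}. The graph $\G(N)$ of a square matrix $N$ has an arc $(i,j)$ of weight $N_{ij}$ for each finite entry. Suppose that the largest mean weight of a circuit is $0$. The \emph{critical graph} is the union of the circuits of weight $0$, and all its circuits have weight $0$. We denote by $N^+_{ij}$ the largest weight of a non-empty path from $i$ to $j$. When finite, it is attained by a path whose length is at most the size of $N$. The next lemma is standard; see~\cite{SS} for much more precise expansions.

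\begin{lemma}\label{powers}
For such a matrix $N$:
\begin{enumerate}[i)]
\item for each $b$, the paths of weight at least $-b$ have a bounded number of non-critical arcs;
\item $\limsup_n(N^n)_{ij}=\max_c(N^+_{ic}+N^+_{cj})$, where $c$ runs over one node in each strongly connected component of the critical graph.
\end{enumerate}
\end{lemma}
\begin{proof}
A path splits into an elementary path and elementary circuits. These circuits have non-positive weight, and those with a non-critical arc have weight at most some $-\varepsilon<0$. This gives i). A path through $c$ can be lengthened at no cost, which gives $\ge$ in ii). By i), long paths with weight bounded below meet the critical graph. Inserting a critical circuit makes them pass through some $c$, which gives $\le$.
\end{proof}

From now on, $\{A_1,\dots,A_t\}$ is $r$-tied by $(\eta,\xi)$, and $S$ is the monoid it generates. For $\Sigma\subset[1,k]$, let $E_\Sigma$ be $E$ with the rows outside $\Sigma$ made null. Let $\col(M)$ be the set of non-null columns of a matrix or row vector $M$. We define:
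\begin{itemize}
\item $Y$, the smallest closed cone containing the rows $\eta W$, for $W\in S$;
\item $\cF$, the family of the sets $\col(y)$, for non-null $y\in Y$;
\item $\cH_\Sigma$, the smallest closed cone containing the matrices $E_\Sigma W$, for $W\in S$.
\end{itemize}

\begin{lemma}\label{cones}\
\begin{enumerate}[i)]
\item If $M\in\cH_\Sigma$ and $M'\in\cH_{\col(M)}$, then $MM'\in\cH_\Sigma$.
\item If $\Sigma\in\cF$ and $M\in\cH_\Sigma$ is not null, then $\col(M)\in\cF$.
\item Let $y\in Y$ and $M_p\in\cH_{\Sigma_p}$ for $0\le p<n$, where $\Sigma_0=\col(y)$ and $\Sigma_{p+1}=\col(M_p)$. Then $(y,M_0,\dots,M_{n-1},\xi)$ is $r$-tied.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication is continuous and distributes over $\oplus$, so $Y$ and $\cH_\Sigma$ are stable under right multiplication by $S$. In i), the matrices $M'$ with $MM'\in\cH_\Sigma$ form a closed cone. It contains each $E_{\col(M)}W$, because $ME_{\col(M)}=M$. This proves i). Likewise, if $y\in Y$ and $\col(y)=\Sigma$, then $yM\in Y$. As the rows of $M$ outside $\Sigma$ are null, $\col(yM)=\col(M)$, which proves ii).

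For iii), we show by induction on $p$ that $(y,M_0,\dots,M_{p-1},W_p,\dots,W_{n-1},\xi)$ is $r$-tied for all $W_p,\dots,W_{n-1}\in S$. For $p=0$ this follows from lemma~\ref{tied}. Replacing $W_p$ by $E_{\Sigma_p}W_p$ changes the weight of no path. By lemma~\ref{tied}~ii), it can then be replaced by $M_p$.
\end{proof}

\begin{definition}
A \emph{layered matrix} is a matrix $Q\in\M_k$ whose rows are given \emph{levels} $\ell_i$ in some totally ordered set. For non-empty $\Sigma$, the matrix $Q[\Sigma]$ keeps the rows $i\in\Sigma$ whose level is highest in $\Sigma$, and its other rows are null.

The layered matrix is \emph{$s$-admissible} if, for every $\Sigma\in\cF$, the matrix $Q[\Sigma]$ belongs to $\cH_\Sigma$ and is the maximum of at most $s$ matrices of rank~1.
\end{definition}

\subsection{Adding one generator}
\begin{lemma}\label{step}
Let $a\in[1,t]$. Let $Q$ be an $s$-admissible layered matrix whose finite entries are values of short forms in $A_1,\dots,A_{a-1}$. Then, for some $s'\ge1$, there are:
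\begin{enumerate}[i)]
\item an $s'$-admissible layered matrix $Q'$ whose finite entries are values of short forms in $A_1,\dots,A_a$;
\item at least $s'-1+\max(0,r-s)$ short forms vanishing at $(A_1,\dots,A_a)$, whose restrictions to the row translations of $A_a$ are linearly independent.
\end{enumerate}
\end{lemma}
The bound on the new short forms depends only on $k$ and on the bound for the old ones.

\begin{proof}
Write $B=A_a$, and let $\ell_j$ be the levels of $Q$.

\emph{Step 1: the product of $B$ and $Q$.} Define a layered matrix $C$, with levels $m_i$, by
$$m_i=\max\{\ell_j:B_{ij}>-\infty\},\qquad C_{il}=\max\{B_{ij}+Q_{jl}:\ell_j=m_i\}.$$
For $\Sigma\in\cF$, the set $\Sigma'=\col(E_\Sigma B)$ is in $\cF$, and $C[\Sigma]=E_\Sigma B\,Q[\Sigma']$. By lemma~\ref{cones}, $C$ is $s$-admissible.

For each finite $C_{il}$, fix a maximizing $j$. This expresses $C_{il}$ by a short form: one entry of row $i$ of $B$, plus a form in $A_1,\dots,A_{a-1}$. This form takes the value $\gamma_i$ on the row translation $\gamma$ of $B$.

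\emph{Step 2: reduction to ordinary powers.} The \emph{word} of a path $(i_0,\dots,i_n)$ of $\G(C)$ is $(m_{i_0},\dots,m_{i_{n-1}})$. Let $\sigma(i)$ be the lexicographically largest word of an infinite path from $i$. Every path can be extended, so the prefixes of $\sigma(i)$ are the largest words of finite paths from $i$. Call a path from $i$ \emph{greedy} if its word is such a prefix. If $T$ denotes the shift on words, then
$$T\sigma(i)=\max\{\sigma(j):C_{ij}>-\infty\}.$$
In particular $T$ preserves the set of values of $\sigma$. Choose $h\ge1$ such that distinct values of $\sigma$ differ within their first $h$ terms. There are finitely many graphs and orderings of the levels, so $h$ can be chosen in terms of $k$ only.

Let $D_{ij}=C_{ij}$ if $\sigma(j)=T\sigma(i)$, and $D_{ij}=-\infty$ otherwise. Let $R_{jl}$ be the largest weight of a greedy path of length $h$ from $j$ to $l$. Both $D$ and $R$ are in $\M_k$.

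Fix $\Sigma\in\cF$. Let $\sigma^*$ be the maximum of $\sigma$ on $\Sigma$, and $\Sigma^+\subset\Sigma$ the set where it is attained. Put $\Sigma_0=\Sigma$ and $\Sigma_{p+1}=\col(C[\Sigma_p])$; these sets are in $\cF$. By induction on $n$, the paths of finite weight in $C[\Sigma_0]\cdots C[\Sigma_{n-1}]$ are the paths of $\G(C)$ of length $n$ which start in $\Sigma$ and whose word is a prefix of $\sigma^*$.

Consider such a path of length $n+h$, and let $p\le n$. Its part from $i_p$ on is greedy, since otherwise its word could be increased. So the values $\sigma(i_p)$ and $T^p\sigma^*$ share their first $h$ terms, and
\begin{equation}\label{sigma}
\sigma(i_p)=T^p\sigma^*.
\end{equation}
The path is therefore a path of length $n$ of $\G(D)$ starting in $\Sigma^+$, followed by a greedy path of length $h$. Conversely, the word of any such concatenation is a prefix of $\sigma^*$. Hence
\begin{equation}\label{prod}
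E_{\Sigma^+}D^nR=C[\Sigma_0]\cdots C[\Sigma_{n+h-1}]\in\cH_\Sigma .
\end{equation}

\emph{Step 3: the matrix $Q'$.} Let $\chi_i$ be the largest mean weight of a circuit of $\G(D)$ accessible from $i$; it is attained by an elementary circuit. Set
$$P_{il}=\limsup_n\big((D^n)_{il}-n\chi_i\big),\qquad Q'=PR,$$
and give row $i$ of $Q'$ the level $(\sigma(i),\chi_i)$, in lexicographic order. Apply lemma~\ref{powers} to $D-\chi_i$ restricted to the nodes accessible from $i$. It shows that $P\in\M_k$, and that each finite $P_{il}$ is a sum of at most $2k$ terms $D_{uv}-\chi_i$. So the finite entries of $Q'$ are values of short forms.

For $\Sigma\in\cF$, let $\lambda$ be the maximum of $\chi$ on $\Sigma^+$. Let $N_\Sigma$ be the restriction of $D-\lambda$ to the nodes accessible from $\Sigma^+$, and $s_\Sigma$ the number of components of its critical graph. The rows of $D^n-n\lambda$ with $\chi_i<\lambda$ tend to $-\infty$, so
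$$Q'[\Sigma]=\limsup_n\big(E_{\Sigma^+}D^nR-n\lambda\big).$$
A closed cone contains the upper limit of each of its sequences that is bounded above. So $Q'[\Sigma]\in\cH_\Sigma$ by~(\ref{prod}). By lemma~\ref{powers}~ii), $Q'[\Sigma]$ is the maximum of at most $s_\Sigma$ matrices of rank~1. This proves i), with $s'=\max_{\Sigma\in\cF}s_\Sigma$.

\emph{Step 4: critical arcs.} Fix $\Sigma\in\cF$ with $s_\Sigma=s'$, and $y\in Y$ with $\col(y)=\Sigma$. The word ``critical'' now refers to $N=N_\Sigma$. By lemma~\ref{cones}~iii), the list
$$(y,C[\Sigma_0],\dots,C[\Sigma_{n+h-1}],\xi)$$
is $r$-tied. Its product is at least $n\lambda-b$, with $b$ independent of $n$: by~(\ref{prod}), one can go from $\Sigma^+$ to a critical circuit, follow it until time $n$, and end with a greedy path. Thus the first $n$ arcs of an optimal path form a path of $\G(N)$ whose weight is bounded below independently of $n$.

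By lemma~\ref{powers}~i), for large $n$ there is a step $p<n$ at which the $r$ disjoint optimal paths all use critical arcs. These $r$ arcs have distinct heads. Write $C[\Sigma_p]$ as the maximum of at most $s$ matrices of rank~1, and assign each of the $r$ arcs to one of these matrices which attains its weight.

Let $(i,j)$ and $(i',j')$ be assigned to the same matrix. Then
$$C_{ij'}+C_{i'j}\ge C_{ij}+C_{i'j'},$$
and $(i,j')$ and $(i',j)$ are arcs of $\G(D)$ by~(\ref{sigma}). Take a critical circuit through $(i,j)$ and one through $(i',j')$, and replace these two arcs by $(i,j')$ and $(i',j)$. We get a circuit of $\G(N)$ with non-negative, hence zero, weight. So $(i,j')$ is critical, and $j$ and $j'$ have a common predecessor in the critical graph.

We have found $r$ distinct critical nodes, divided into at most $s$ groups, such that two nodes of one group have a common critical predecessor.

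\emph{Step 5: counting relations.} Let $V$ be the set of critical nodes. Let $Z\subset\R^V$ be spanned by the indicator vectors $\mathbf 1_c$ of the node sets of elementary critical circuits $c$. Let $U\subset\R^V$ be the space of functions which are constant on the set of critical successors of each node. By step~4,
$$\dim U\le|V|-\max(0,r-s).$$
For $\phi\in U$, define $(\partial\phi)_i=\phi_i-\phi_j$, where $(i,j)$ is any critical arc. The kernel of $\partial$ contains the $s'$-dimensional space of functions constant on each component.

The image of $\partial$ contains $Z^\perp$. Indeed, let $\gamma\in Z^\perp$ and give each critical arc $(i,j)$ the weight $\gamma_i$. All circuits then have weight $0$. The critical graph is a disjoint union of strongly connected graphs, so there is $\phi$ with $\gamma_i=\phi_i-\phi_j$ on each critical arc, and this $\phi$ lies in $U$. Hence $\dim Z^\perp\le\dim U-s'$, and
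$$q:=\dim Z\ge s'+\max(0,r-s).$$

Choose elementary critical circuits $c_1,\dots,c_q$ with independent indicator vectors. They all have mean weight $\lambda$ for $C$. With the forms of step~1, the difference between the mean weights of $c_u$ and $c_1$ is a short form vanishing at $(A_1,\dots,A_a)$. On the row translation $\gamma$ of $B$, it takes the value
$$\Big\langle\gamma,\ \frac{\mathbf 1_{c_u}}{|c_u|}-\frac{\mathbf 1_{c_1}}{|c_1|}\Big\rangle .$$
For $u=2,\dots,q$ these restrictions are linearly independent, which proves ii).
\end{proof}

\begin{proof}[Proof of lemma~\ref{lemmain}]
The identity $E$, with all levels equal, is $k$-admissible. Start from it with $s_0=k$, and apply lemma~\ref{step} for $a=1,\dots,t$. We obtain integers $s_a\ge1$ and families $F_a$ satisfying i), with
$$|F_1|\ge s_1-1,\qquad |F_a|\ge(r-1)+s_a-s_{a-1}\quad(2\le a\le t).$$
The sum telescopes to $\sum_a|F_a|\ge(r-1)(t-1)+s_t-1\ge(r-1)(t-1)$.
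\end{proof}

\begin{remark}
The equations of each subspace of $\cX(k,r,t)$ remain independent on row translations. It is therefore enough to perturb $k$ parameters in each matrix. Precisely, fix any $C_1,\dots,C_t\in\M_k$ with a bounded product, and set $(A_a)_{ij}=\gamma_{a,i}+(C_a)_{ij}$. For $\gamma\in\R^{tk}$ outside finitely many affine subspaces of codimension $t-1$, some product of the $A_a$ has rank~1. In example~\ref{exproc}, generic task durations thus give the MLP, whatever the transmission delays.
\end{remark}

\end{document}
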